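\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Breather resolution by a Lyapunov equation]{Breather resolution for the cubic Szeg\H{o} equation\\ by a Lyapunov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
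G\'erard and Grellier have shown that an $H^{1/2}$ solution of the cubic Szeg\H{o} equation on the line splits, for large times, into traveling quasi--periodic breathers, provided its Lax operator has simple positive spectrum. We give a short proof of this theorem, which uses neither the explicit formula for the flow nor weak limits in moving frames. One integration by parts shows that the scalar products between the Lax eigenfunctions of the solution and those of a breather approximately solve a finite Lyapunov equation, whose exact solution is the identity matrix.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Long--time behaviour of the Szeg\H{o} flow}
The cubic Szeg\H{o} equation is an integrable Hamiltonian equation without dispersion, first studied on the circle in \cite{GG10}. Its theory on the line starts with Pocovnicu \cite{Poc11T}, \cite{Poc11}, who found the Lax pair and the solitons, and resolved generic rational solutions into solitons. G\'erard and Pushnitski then solved the inverse spectral problem for all rational functions \cite{GPJEMS} and obtained an explicit formula for general solutions \cite{GPCMP}.

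From this formula, G\'erard and Grellier \cite{GG26} derived the asymptotics of every $H^{\frac12}$ solution with simple positive Lax spectrum. Related methods apply to the Benjamin--Ono equation \cite{GaGM26}, \cite{GaG26} and to half--wave maps \cite{TT26}. The proof in \cite{GG26} extracts a weak limit in each moving frame, shows by an averaging argument for quasi--periodic functions that it solves the equation, and computes its mass and its momentum in order to recover strong convergence. Our aim is to prove the same theorem without these steps. We define the breathers as solutions from the start, and compare their eigenfunctions with those of the given solution directly in norm.

\subsection{The setting}
We write $\hat f(\xi)=\int_\R f(x)e^{-ix\xi}dx$, and denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the scalar product, linear on the left, and the norm of $L^2(\R)$. Let $\Pi$ be the orthogonal projector onto $L^2_+=\{f\in L^2(\R): \hat f=0\text{ on }(-\infty,0)\}$, and let $H^s_+=H^s(\R)\cap L^2_+$. The equation is
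\begin{equation}\label{Szego}
i\partial_tu=\Pi(|u|^2u),\qquad u(0)=u_0\in H^{\frac12}_+ .
\end{equation}
For $\eta\ge0$, let $S_\eta f=e^{i\eta x}f$. This is an isometry of $L^2_+$, and $\widehat{S_\eta^*f}(\xi)=\hat f(\xi+\eta)$ for $\xi>0$. The antilinear Hankel operator $H_uf=\Pi(u\bar f)$ on $L^2_+$ satisfies
\begin{equation}\label{Hankel}
\widehat{H_uf}(\xi)=\la S_\xi^*u,f\ra,\qquad \la H_uf,g\ra=\la H_ug,f\ra,\qquad S_\eta^*H_u=H_uS_\eta .
\end{equation}
On the Fourier side its kernel is $\hat u(\xi+\eta)/2\pi$. Hence it is Hilbert--Schmidt for $u\in H^{\frac12}_+$, and
\begin{equation}\label{norm}
\|u\|_{H^{\frac12}}^2:=\frac1{2\pi}\int_0^\infty(1+\xi)|\hat u(\xi)|^2d\xi=\|u\|^2+2\pi\|H_u\|_{HS}^2 .
\end{equation}
This is the conserved norm, with which the final computation of \cite{GG26} is made. For an equivalent norm, the limits in $t$ in Theorem \ref{main} and Corollary \ref{solitons} are to be read as upper limits.

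We take from \cite{Poc11T} the two basic facts about the flow.
\begin{itemize}
\item[(W)] Equation \eqref{Szego} has a unique solution $u\in C(\R,H^{\frac12}_+)$. The norm \eqref{norm} is conserved, $u\in C(\R,H^1_+)$ if $u_0\in H^1_+$, and $u_0\mapsto u(t)$ is continuous on $H^{\frac12}_+$.\footnote{The continuity is part of the wellposedness argument of \cite{GG10}, to which \cite{Poc11T} refers. It also follows from the continuity in $L^2$, \cite[Theorem 1.1]{GPCMP}, and the conservation of \eqref{norm}.}
\item[(L)] If $u_0\in H^1_+$, then $H_{u(t)}=U(t)H_{u_0}U(t)^*$, where the unitary operators $U(t)$ solve
$$\dot U=\Big(\frac i2H_u^2-iT_{|u|^2}\Big)U,\qquad U(0)=\Id,\qquad T_{|u|^2}f:=\Pi(|u|^2f).$$
\end{itemize}

\begin{definition}[\cite{GG26}]
Let $\T=\R/2\pi\Z$. A traveling quasi--periodic breather of order $N$ and velocity $c$ is a solution of the Szeg\H{o} equation of the form $R(t,x)=G(t\omega)(x-ct)$, with $\omega\in\R^N$ and $G\in C(\T^N,H^{\frac12}_+)$.
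\end{definition}

\subsection{Statement of the results}
Let $\mathcal S$ be the set of $u\in H^{\frac12}_+$ for which every positive eigenvalue of $H_u^2$ is simple. We prove the following result, which is \cite[Theorem 1.2]{GG26}.

\begin{theorem}\label{main}
Let $u$ solve \eqref{Szego} with $u_0\in\mathcal S$. There are a countable set $\mathcal V\subset(0,\infty)$ and, for each $c\in\mathcal V$, a traveling quasi--periodic breather $R_c$ of velocity $c$ and order $N_c\geq1$, such that $\sum_{c\in\mathcal V}cN_c<\infty$ and
$$\lim_{\e\to0^+}\ \lim_{t\to\pm\infty}\Big\|u(t)-\sum_{c\ge\e}R_c(t)\Big\|_{H^{\frac12}}=0 .$$
\end{theorem}

We also recover the description of the breathers given in \cite[Theorem 4.1]{GG26}, see Theorem \ref{precise}, and the following consequence.

\begin{corollary}\label{solitons}
Assume in addition that the numbers $|\la u_0,\varphi_j\ra|$ are distinct, where the $\varphi_j$ are the unit eigenfunctions of $H_{u_0}^2$ for its positive eigenvalues. Then there are $\alpha_j\in\C$ and $p_j\in\C$, $\Im p_j>0$, such that
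$$\lim_{N\to\infty}\ \lim_{t\to\pm\infty}\Big\|u(t)-\sum_{j\le N}\frac{\alpha_je^{-it\omega_j}}{x-c_jt+p_j}\Big\|_{H^{\frac12}}=0,$$
with $\omega_j=|\alpha_j|^2/(2\Im p_j)^2$ and $c_j=|\alpha_j|^2/(2\Im p_j)$.
\end{corollary}

\subsection{Organization of the paper}
In Section \ref{sec:data} we attach to each eigenfunction of $H_u$ an amplitude and a position. They determine the matrix of $d/d\xi$ on the eigenfunctions. Under the flow the amplitudes rotate and the positions move at constant speed. In Section \ref{sec:model} we construct the function having a prescribed finite family of such data. In Section \ref{sec:proof} we define $R_c$ by keeping only the data of speed $c$, and prove the theorem.

Most statements of Sections \ref{sec:data} and \ref{sec:model} have precedents, although we prove all of them. For rational functions, the spectral data, the matrix, their evolution and the inverse problem are due to Pocovnicu \cite{Poc11}; see also \cite{GPJEMS}. Lemma \ref{domain} and the nonvanishing of the amplitudes are in \cite[Section 3]{GG26}. As there and in \cite{GaG26}, the proof of that lemma splits off a part of the operator of small norm. Lemma \ref{stable} is a matrix form of \cite[Proposition 4.7]{GG26}, and rests on the same invariant subspace idea. In the language of control theory, $R_c$ is a balanced truncation of $u$, and the construction of Hankel operators from Lyapunov equations is classical \cite{PS82}, \cite{Ob87}, \cite{MPT95}. The step which appears to be new, and which replaces the asymptotic analysis of \cite{GG26}, is Proposition \ref{key}.

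\section{Spectral data}\label{sec:data}
Define $Y$ by $\widehat{Yf}=d\hat f/d\xi$ on $(0,\infty)$, with domain $\{f\in L^2_+:\hat f\in H^1(0,\infty)\}$. In the notation of \cite{GG26}, $X^*=iY$ and $I_+(f)=\hat f(0)$, the value at $0$ being the limit from the right. Recall that $f\in\operatorname{Dom}Y$ if and only if $(S_\eta^*f-f)/\eta$ is bounded in $L^2$ as $\eta\to0^+$, and that this quotient then converges to $Yf$. Integration by parts gives
\begin{equation}\label{ibp}
\la Yf,g\ra+\la f,Yg\ra=-\frac1{2\pi}\hat f(0)\overline{\hat g(0)},\qquad f,g\in\operatorname{Dom}Y .
\end{equation}

\subsection{Regularity of the eigenfunctions}
Let $u\in H^{\frac12}_+$ and $H_u\varphi=\sigma\varphi$, with $\sigma>0$ and $\|\varphi\|=1$. By \eqref{Hankel}, $\hat\varphi$ is continuous on $[0,\infty)$ and bounded by $\|u\|/\sigma$, and $\la u,\varphi\ra=\sigma\hat\varphi(0)$. For $\eta>0$ set
$$d_\eta=\frac{S_\eta^*\varphi-\varphi}\eta,\qquad g_\eta=\frac{\varphi-S_\eta S_\eta^*\varphi}\eta=\frac1{2\pi\eta}\int_0^\eta e^{ix\xi}\hat\varphi(\xi)\,d\xi .$$
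Then
\begin{equation}\label{geta}
\|g_\eta\|_{L^\infty}\le\frac{\|u\|}{2\pi\sigma},\qquad g_\eta\to\frac{\hat\varphi(0)}{2\pi}\ \text{ pointwise as }\eta\to0^+ .
\end{equation}

\begin{lemma}\label{domain}
The function $\varphi$ belongs to $\operatorname{Dom}Y$.
\end{lemma}
\begin{proof}
Since $(S_\eta\varphi-\varphi)/\eta=-S_\eta d_\eta-g_\eta$, we have by \eqref{Hankel}
$$\sigma d_\eta=H_u\frac{S_\eta\varphi-\varphi}{\eta}=-S_\eta^*H_ud_\eta-\Pi(u\overline{g_\eta}).$$
The last term is bounded in $L^2$ by \eqref{geta}. As $H_u$ is compact, it lies within $\sigma/2$, in operator norm, of a finite sum $\sum_m\la e_m,\cdot\ra f_m$ with $\hat e_m\in C_c^\infty(0,\infty)$. Moreover
$$|\la e_m,d_\eta\ra|=\eta^{-1}|\la(e^{i\eta x}-1)e_m,\varphi\ra|\le\|xe_m\|.$$
Thus $\sigma\|d_\eta\|\le\frac\sigma2\|d_\eta\|+C$, with $C$ independent of $\eta$.
\end{proof}

\subsection{The matrix of $Y$}
Let $u\in\mathcal S$, and let $(\sigma_j^2)_{j\in I}$, $\sigma_j>0$, be the positive eigenvalues of $H_u^2$. Each eigenspace is a complex line preserved by the antilinear map $H_u$. It therefore contains a unit vector $\varphi_j$, unique up to sign, with $H_u\varphi_j=\sigma_j\varphi_j$. We set
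$$b_j=\hat\varphi_j(0),\qquad y_j=-\Im\la Y\varphi_j,\varphi_j\ra,\qquad c_j=\frac{\sigma_j^2|b_j|^2}{2\pi}=\frac{|\la u,\varphi_j\ra|^2}{2\pi},$$
and call $(\sigma_j,b_j,y_j)_{j\in I}$ the \emph{data} of $u$. The sign of each $b_j$ may be chosen freely. By \eqref{Hankel}, both $u$ and the range of $H_u$ are orthogonal to $\ker H_u=\ker H_u^2$, so they lie in the closed span of the $\varphi_j$. Writing $f\otimes f$ for the map $h\mapsto\la f,h\ra f$, we obtain
\begin{equation}\label{expansion}
u=\sum_j\sigma_jb_j\varphi_j,\qquad H_u=\sum_j\sigma_j\,\varphi_j\otimes\varphi_j .
\end{equation}
These series are orthogonal, in $L^2$ and in the Hilbert--Schmidt class respectively. In particular, $\sum_jc_j=\|u\|^2/2\pi$ and $\sum_j\sigma_j^2<\infty$.

For any distinct $\sigma_j>0$, complex $b_j$ and real $y_j$, the linear system
\begin{equation}\label{system}
a_{jk}+\overline{a_{kj}}=-\frac{b_j\overline{b_k}}{2\pi},\qquad \sigma_ja_{jk}=\sigma_ka_{kj},\qquad \Im a_{jj}=-y_j
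\end{equation}
has exactly one solution $A(\sigma,b,y)=(a_{jk})$. Indeed, eliminating $a_{kj}$ gives
\begin{equation}\label{entries}
\begin{aligned}
a_{jj}&=-\frac{|b_j|^2}{4\pi}-iy_j,\\
a_{jk}&=-\frac{\sigma_k}{2\pi}\left(\frac{\Re(b_j\overline{b_k})}{\sigma_k+\sigma_j}+i\,\frac{\Im(b_j\overline{b_k})}{\sigma_k-\sigma_j}\right),\qquad k\ne j,
\end{aligned}
\end{equation}
and these numbers satisfy \eqref{system}.

\begin{proposition}\label{matrix}
Let $u\in\mathcal S$ have data $(\sigma,b,y)$, and let $(a_{jk})=A(\sigma,b,y)$. For every $j$, we have $Y\varphi_j=\sum_ka_{jk}\varphi_k$ and $b_j\ne0$. Moreover,
\begin{equation}\label{bounds}
|a_{jk}|\le C_j\sqrt{c_k}\quad(k\ne j),\qquad \|(Y+iy_j)\varphi_j\|\le C_j,
\end{equation}
where $C_j$ depends only on $j$ and on the family $(\sigma_k,|b_k|)_{k\in I}$.
\end{proposition}
\begin{proof}
By \eqref{Hankel}, the function $\sigma_jS_\eta^*\varphi_j=H_uS_\eta\varphi_j$ is in the range of $H_u$, and
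$$\sigma_j\la S_\eta^*\varphi_j,\varphi_k\ra=\la H_u\varphi_k,S_\eta\varphi_j\ra=\sigma_k\la S_\eta^*\varphi_k,\varphi_j\ra .$$
Differentiate at $\eta=0$, using Lemma \ref{domain}. We find that $Y\varphi_j$ is in the closed span of the $\varphi_k$, and that the coefficients $\la Y\varphi_j,\varphi_k\ra$ satisfy the second equation of \eqref{system}. They satisfy the first one by \eqref{ibp} and the third one by definition, so they are the $a_{jk}$.

If $b_j=0$, then \eqref{entries} gives $\hat\varphi_j'=a_{jj}\hat\varphi_j$ with $\hat\varphi_j(0)=0$, whence $\varphi_j=0$, which is absurd. Finally, \eqref{bounds} follows from \eqref{entries}, since $\inf_{k\ne j}|\sigma_k-\sigma_j|>0$ and $\sum_kc_k<\infty$.
\end{proof}

\subsection{Evolution of the data}
\begin{proposition}\label{evolution}
If $u_0\in\mathcal S$ has data $(\sigma_j,b_j,y_j)_{j\in I}$, then $u(t)\in\mathcal S$ has data $(\sigma_j,b_j(t),y_j(t))_{j\in I}$, where
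$$b_j(t)=e^{-it\sigma_j^2/2}b_j,\qquad y_j(t)=y_j+c_jt .$$
\end{proposition}
\begin{proof}
Consider first any $u_0\in H^1_+$ and any unit vector $\varphi(0)$ with $H_{u_0}\varphi(0)=\sigma\varphi(0)$, $\sigma>0$. Put $\varphi(t)=U(t)\varphi(0)$ and $T=T_{|u|^2}$. By (L), we have $H_u\varphi=\sigma\varphi$ at all times, and
$$\dot u=-iTu,\qquad \dot\varphi=-iT\varphi+\frac i2\sigma^2\varphi .$$
Since $T$ is selfadjoint, it follows that
\begin{equation}\label{ev1}
\la u(t),\varphi(t)\ra^2=e^{-it\sigma^2}\la u_0,\varphi(0)\ra^2,
\end{equation}
and that $\frac d{dt}\la S_\eta^*\varphi,\varphi\ra=-i\la[S_\eta^*,T]\varphi,\varphi\ra$. From $T=S_\eta^*TS_\eta$ we get $[S_\eta^*,T]\varphi=\eta S_\eta^*Tg_\eta$. Therefore
\begin{equation}\label{ev2}
\la d_\eta(t),\varphi(t)\ra-\la d_\eta(0),\varphi(0)\ra=-i\int_0^t\!\int_\R|u|^2g_\eta\,e^{-i\eta x}\overline\varphi\,dx\,ds .
\end{equation}
The inner integral is bounded by $\|u\|_{L^4}^2\|g_\eta\|_{L^\infty}$. By \eqref{geta} and (W), this bound is uniform in $s$ and $\eta$.

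Now let $u_0\in\mathcal S$, and let $u_0^n\in H^1_+$ tend to $u_0$ in $H^{\frac12}_+$. By (W) and \eqref{norm}, $H_{u^n(s)}\to H_{u(s)}$ in norm for each $s$. By (L) and the min--max principle, $H_{u(s)}^2$ has the same positive eigenvalues as $H_{u_0}^2$, with the same multiplicities, so $u(s)\in\mathcal S$. Fix $j$. For large $n$, the operator $H_{u_0^n}^2$ has a simple eigenvalue $(\sigma^n)^2$ with $\sigma^n\to\sigma_j$, to which we attach $\varphi^n(s)$ as above. For each $s$,
$$\sigma_j\varphi^n(s)=H_{u(s)}\varphi^n(s)+o(1)\quad\text{in }L^2 .$$
Hence the sequence $\varphi^n(s)$ is relatively compact, and its only possible limit points are $\pm\varphi_j(s)$. Every expression in \eqref{ev1} and \eqref{ev2} is even in $\varphi$ and, for fixed $\eta$, continuous in $(u,\varphi)\in H^{\frac12}_+\times L^2_+$. By dominated convergence in $s$, both identities hold for $u$ and $\varphi_j$.

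Identity \eqref{ev1} gives the formula for $b_j(t)$, once the sign of $\varphi_j(t)$ is suitably chosen. As $\eta\to0^+$, by \eqref{geta}, the inner integral in \eqref{ev2} tends to
$$\frac{b_j(s)}{2\pi}\la H_uu,\varphi_j\ra=\frac{b_j(s)}{2\pi}\la H_u\varphi_j,u\ra=\frac{\sigma_j^2|b_j|^2}{2\pi}=c_j .$$
Thus $\la Y\varphi_j,\varphi_j\ra$ changes by $-ic_jt$ between the times $0$ and $t$.
\end{proof}

\section{Finite families of data}\label{sec:model}
In this section $J$ is a finite nonempty set, and we are given distinct $\sigma_j>0$, complex $b_j\ne0$ and real $y_j$, for $j\in J$. We regard $b$ as a column and set
$$\Sigma=\operatorname{diag}(\sigma_j),\qquad A=A(\sigma,b,y),\qquad \mathcal L_A(Z)=AZ+ZA^* .$$
The first two equations of \eqref{system} read
\begin{equation}\label{lyap}
\mathcal L_A(\Id)=-\frac1{2\pi}bb^*,\qquad \Sigma A=A^T\Sigma .
\end{equation}

\begin{lemma}\label{stable}
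The eigenvalues of $A$ have negative real parts. Consequently, $\mathcal L_A$ is invertible on the space of $J\times J$ matrices.
\end{lemma}
\begin{proof}
Suppose that $Aw=\lambda w$, with $w\ne0$ and $\Re\lambda\ge0$. By \eqref{lyap}, $4\pi\Re\lambda\,|w|^2=-|b^*w|^2$. Hence $\Re\lambda=0$, $b^*w=0$ and $A^*w=-Aw=\bar\lambda w$. Conjugating the last identity and using $A^T=\Sigma A\Sigma^{-1}$, we get $A\Sigma^{-1}\bar w=\lambda\Sigma^{-1}\bar w$. So $\ker(A-\lambda)$ is orthogonal to $b$ and invariant under $w\mapsto\Sigma^{-1}\bar w$, hence under $\Sigma^{-2}$. The $\sigma_j$ being distinct, this kernel contains a coordinate vector. Then some $b_j$ vanishes, a contradiction.

The eigenvalues of $\mathcal L_A$ are the sums $\lambda+\overline{\lambda'}$, where $\lambda,\lambda'$ are eigenvalues of $A$, so none of them is zero.
\end{proof}

\begin{proposition}\label{model}
Exactly one function in $\mathcal S$ has data $(\sigma_j,b_j,y_j)_{j\in J}$, namely
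\begin{equation}\label{V}
V(\sigma,b,y)(z)=-\frac1{2\pi}\,b^T\Sigma(A+iz)^{-1}b .
\end{equation}
In lowest terms, its denominator has degree $|J|$.
\end{proposition}
\begin{proof}
Suppose that $v$ has these data, with eigenfunctions $\psi_j$. By Proposition \ref{matrix} and \eqref{expansion},
\begin{equation}\label{ode}
\big(\hat\psi_j(\xi)\big)_{j\in J}=e^{\xi A}b,\qquad \hat v(\xi)=b^T\Sigma e^{\xi A}b,\qquad\xi\ge0 .
\end{equation}
This gives uniqueness, and \eqref{V} by Fourier inversion.

Conversely, define $\psi_j$ and $v$ in $L^2_+$ by \eqref{ode}. Their Fourier transforms decay exponentially by Lemma \ref{stable}. By \eqref{ibp}, the Gram matrix $\Gamma=(\la\psi_j,\psi_k\ra)$ satisfies $\mathcal L_A(\Gamma)=-bb^*/2\pi=\mathcal L_A(\Id)$, so the $\psi_j$ are orthonormal. By \eqref{lyap},
$$\sum_j\sigma_j\hat\psi_j(\xi)\hat\psi_j(\eta)=b^Te^{\xi A^T}\Sigma e^{\eta A}b=\hat v(\xi+\eta),$$
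that is, $H_v=\sum_j\sigma_j\,\psi_j\otimes\psi_j$. Since $\hat\psi_j(0)=b_j$ and $\la Y\psi_j,\psi_j\ra=a_{jj}$, the function $v$ belongs to $\mathcal S$ and has the required data.

The denominator of $v$ has degree at most $|J|$ by \eqref{V}. If its degree were $m<|J|$, then by partial fractions $\hat v$ would lie in a translation invariant space of exponential polynomials of dimension $m$, and $H_v$ would have rank at most $m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Let $u_0\in\mathcal S$ have data $(\sigma_j,b_j,y_j)_{j\in I}$ and eigenfunctions $\varphi_j$. We set
$$\mathcal V=\{c_j:j\in I\},\qquad J_c=\{j\in I:c_j=c\},\qquad N_c=|J_c| .$$
By Proposition \ref{matrix}, $\mathcal V\subset(0,\infty)$. Moreover $\sum_ccN_c=\sum_jc_j=\|u_0\|^2/2\pi$, so only finitely many $j$ satisfy $c_j\ge\e$, for any $\e>0$. Let $P_c$ be the orthogonal projector onto $E_c=\operatorname{Span}\{\varphi_j:j\in J_c\}$. Theorem \ref{main} is contained in the following statement.

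\begin{theorem}\label{precise}
For $c\in\mathcal V$, the function
\begin{equation}\label{R0}
R_c^0(z)=\frac1{2i\pi}I_+\big((P_cX^*|_{E_c}-z)^{-1}P_cu_0\big)
\end{equation}
is rational and belongs to $H^{\frac12}_+$. The Szeg\H{o} solution issued from it is
$$R_c(t,x)=G_c(t\omega_c)(x-ct),\qquad \omega_c=(\sigma_j^2)_{j\in J_c},$$
where $G_c\in C(\T^{J_c},H^{\frac12}_+)$, and $G_c(\theta)(x)$ is smooth in $(\theta,x)$ and rational in $x$ with denominator of degree $N_c$. For every $\e>0$,
\begin{equation}\label{limit}
\lim_{t\to\pm\infty}\Big\|u(t)-\sum_{c\ge\e}R_c(t)\Big\|_{H^{\frac12}}^2=2\pi\sum_{j:\,c_j<\e}(c_j+\sigma_j^2).
\end{equation}
\end{theorem}

The right side of \eqref{limit} tends to $0$ with $\e$, because the full series converges and every $c_j$ is positive.

\subsection{The breathers}
Fix $c\in\mathcal V$, write $J=J_c$, and let $\sigma,b,y$ denote the data restricted to $J$. In the basis $(\varphi_j)_{j\in J}$, the operator $P_cX^*$ has matrix $iA^T=\Sigma(iA)\Sigma^{-1}$, the vector $P_cu_0$ is $\Sigma b$, and the form $I_+$ is $b^T$. Hence \eqref{R0} means that $R_c^0=V(\sigma,b,y)$.

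Let $R_c$ be the solution with this initial value. By Proposition \ref{evolution}, $R_c(t)$ has data $(\sigma_j,b_j(t),y_j+ct)_{j\in J}$. In other words, \emph{at every time, the data of $R_c(t)$ are the data of $u(t)$ with index in $J$.}

By the uniqueness in Proposition \ref{model}, $V$ is even in each $b_j$. So
$$G_c(\theta):=V\big(\sigma,(e^{-i\theta_j/2}b_j)_{j\in J},y\big)$$
is well defined for $\theta\in\T^J$. By Lemma \ref{stable} and \eqref{V}, it is smooth in $(\theta,x)$. It is continuous with values in $H^{\frac12}_+$, since the exponential decay in \eqref{ode} is uniform in $\theta$. Adding $ct$ to every $y_j$ replaces $A$ by $A-ict$, hence $z$ by $z-ct$ in \eqref{V}. Proposition \ref{model} therefore gives $R_c(t,x)=G_c(t\omega_c)(x-ct)$, and it only remains to prove \eqref{limit}.

\subsection{Convergence of the eigenfunctions}
Let $\varphi_j(t)$, $j\in I$, and $\psi_j(t)$, $j\in J$, be the eigenfunctions of $H_{u(t)}$ and $H_{R_c(t)}$ respectively. We choose their signs so that their Fourier transforms equal $b_j(t)$ at $\xi=0$.

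\begin{proposition}\label{key}
For every $j\in J$, $\|\varphi_j(t)-\psi_j(t)\|\to0$ as $t\to\pm\infty$.
\end{proposition}
\begin{proof}
Set $m_{jl}=\la\psi_j(t),\varphi_l(t)\ra$ for $j\in J$ and $l\in I$. We omit $t$ from the notation when possible. Since $\sigma_k$ and $|b_k|$ are conserved, the bounds \eqref{bounds} hold for $u(t)$ and for $R_c(t)$ uniformly in $t$. We apply \eqref{ibp} to the pair $\psi_j,\varphi_l$, first for $l\notin J$ and then for $l\in J$.

If $l\notin J$, we write \eqref{ibp} as
$$i\big(y_j(t)-y_l(t)\big)m_{jl}=\la(Y+iy_j(t))\psi_j,\varphi_l\ra+\la\psi_j,(Y+iy_l(t))\varphi_l\ra+\frac{b_j(t)\overline{b_l(t)}}{2\pi}.$$
The right side is bounded in $t$, whereas $y_j(t)-y_l(t)=y_j-y_l+(c-c_l)t$ with $c_l\ne c$. Thus
\begin{equation}\label{far}
m_{jl}\to0\quad\text{as }t\to\pm\infty,\qquad j\in J,\ l\notin J .
\end{equation}

Let now $(a_{kl})_{k,l\in I}$ be the matrix of $u(t)$. By \eqref{entries}, its $J\times J$ block $A(t)$ is the matrix of $R_c(t)$. Put $M=(m_{jk})_{j,k\in J}$. For $j,k\in J$, Proposition \ref{matrix} gives
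$$\la Y\psi_j,\varphi_k\ra=(A(t)M)_{jk},\qquad \la\psi_j,Y\varphi_k\ra=(MA(t)^*)_{jk}+r_{jk},$$
where $r_{jk}=\sum_{l\notin J}m_{jl}\overline{a_{kl}}$. By \eqref{ibp} and \eqref{lyap}, these two quantities add up to the $(j,k)$ entry of $\mathcal L_{A(t)}(\Id)$. Therefore
\begin{equation}\label{overlap}
\mathcal L_{A(t)}(\Id-M)=r .
\end{equation}
By \eqref{bounds}, $|r_{jk}|\le C_k\sum_{l\notin J}|m_{jl}|\sqrt{c_l}$. The sequence $(m_{jl})_{l\notin J}$ lies in the unit ball of $\ell^2$ by Bessel's inequality, and tends to $0$ termwise by \eqref{far}. Since $(\sqrt{c_l})\in\ell^2$, we conclude that $r\to0$.

Finally, $\mathcal L_{A(t)}$ does not change when $ict$ is added to $A(t)$, and $A(t)+ict=A(\sigma,b(t),y)$. The vector $b(t)$ stays in a compact torus, at every point of which Lemma \ref{stable} applies. Hence $\mathcal L_{A(t)}^{-1}$ is bounded uniformly in $t$, and \eqref{overlap} yields $M\to\Id$. In particular, $\|\varphi_j-\psi_j\|^2=2-2\Re m_{jj}\to0$.
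\end{proof}

\subsection{Convergence in $H^{\frac12}_+$}
Let $F=\{j:c_j\ge\e\}$, which is the finite union of the sets $J_c$ with $c\ge\e$, and let $w=u-\sum_{c\ge\e}R_c$. Apply \eqref{expansion} to $u(t)$ and to each $R_c(t)$. Since $H_u$ is linear in $u$, we get
\begin{align*}
w&=\sum_{j\notin F}\sigma_jb_j(t)\varphi_j+\sum_{j\in F}\sigma_jb_j(t)(\varphi_j-\psi_j),\\
H_w&=\sum_{j\notin F}\sigma_j\,\varphi_j\otimes\varphi_j+\sum_{j\in F}\sigma_j(\varphi_j\otimes\varphi_j-\psi_j\otimes\psi_j).
\end{align*}
We have $\|\varphi_j\otimes\varphi_j-\psi_j\otimes\psi_j\|_{HS}\le2\|\varphi_j-\psi_j\|$, so the sums over $F$ tend to $0$ by Proposition \ref{key}. The other two sums are orthogonal series, with constant squared norms $2\pi\sum_{j\notin F}c_j$ and $\sum_{j\notin F}\sigma_j^2$. In view of \eqref{norm}, this is \eqref{limit}. Theorems \ref{precise} and \ref{main} are proved.\qed

\subsection{Proof of Corollary \ref{solitons}}
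The assumption says that $N_c=1$ for every $c\in\mathcal V$. Label the eigenfunctions so that $c_1>c_2>\cdots$. By \eqref{entries} and \eqref{V},
$$R_{c_j}(t,x)=\frac{\alpha_je^{-it\sigma_j^2}}{x-c_jt+p_j},\qquad \alpha_j=\frac{i\sigma_jb_j^2}{2\pi},\qquad p_j=-y_j+\frac{i|b_j|^2}{4\pi}.$$
These values satisfy $|\alpha_j|^2/(2\Im p_j)^2=\sigma_j^2$ and $|\alpha_j|^2/(2\Im p_j)=c_j$. The corollary follows from \eqref{limit} with $\e=c_N$.\qed

\end{document}
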